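\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Covering regular bipartite graphs with few disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-regular bipartite graph on $n$ vertices may need $n/(2d)$ disjoint paths to cover its vertices. We show that a number of this order is needed only when the graph has many disjoint dense subgraphs. For fixed $t\ge s\ge 3$, every such graph can be covered by $2\tau+O(n/d^{s/(s-1)})$ disjoint paths, where $\tau$ is the largest number of disjoint copies of $K_{s,t}$ in it. For $K_{s,t}$-free graphs with $t>(s-1)!$ this is best possible up to a constant factor, even among $2$-connected graphs. We deduce optimal bounds for short tours and for spanning trees with few leaves.

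\smallskip
\noindent{\bf AMS subject class:} 05C38, 05C70, 05C35
\end{abstract}

\maketitle

\section{Introduction}

The {\em path cover number} $p(G)$ of a graph $G$ is the least number of vertex-disjoint paths that together contain every vertex. The parameter goes back to Ore~\cite{O61}, and it measures how far $G$ is from having a Hamiltonian path.

Most of the work on it concerns regular graphs. Reed~\cite{R96} proved that $p(G)\le\lceil n/9\rceil$ for connected cubic graphs on $n$ vertices. Yu~\cite{Y18} improved this to $n/10$ for $2$-connected cubic graphs with $n\ge10$, and constructed such graphs that need $n/14$ paths. For $d$-regular graphs, Magnant and Martin~\cite{MM09} conjectured the bound $n/(d+1)$. This was verified for $d\le 6$ in~\cite{MM09,FF22}, and for dense graphs by Gruslys and Letzter~\cite{GL21}, who also obtained $n/(2d)$ for dense regular bipartite graphs. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} proved the bound $2n/(d+1)$ in general and $n/(d+1)$ for bipartite graphs. Two very recent preprints prove the Magnant--Martin conjecture~\cite{PP} and, for large degree, the related Linear Arboricity Conjecture~\cite{LA}.

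All of these bounds have order $n/d$. Assuming that $G$ is $2$-connected does not change the order, as the examples in~\cite{Y18} show. Those examples are assembled from nearly complete graphs, and their bipartite analogues from nearly complete bipartite graphs. This raises the question whether small dense subgraphs are the only reason that a regular graph needs so many paths, and how many paths are needed in their absence. In this paper we answer the question for bipartite graphs.

\begin{thm}\label{main}
Let $t\ge s\ge2$ and $d\ge1$. Let $G$ be a $d$-regular bipartite graph on $n$ vertices, and let $\tau$ be the largest number of vertex-disjoint copies of $K_{s,t}$ in $G$. Then
$$p(G)\le 2\tau+10^6\,n\left(\frac{s}{d^{3/2}}+\frac{t^{1/(s-1)}}{d^{s/(s-1)}}\right).$$
\end{thm}

We have not tried to optimize the constant. Since $t$ may grow with $d$, the theorem has the following structural consequence. For fixed $s\ge 2$ and $\varepsilon>0$ there is $\delta>0$ such that, for large $d$, a $d$-regular bipartite graph with $p(G)\ge\varepsilon n/d$ contains at least $\varepsilon n/(4d)$ disjoint copies of $K_{s,\lceil\delta d\rceil}$. Taking $\tau=0$ shows that forbidding any fixed bipartite subgraph lowers the path cover number by a power of $d$.

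The gain carries over to two parameters that are often studied together with path covers. A {\em tour} is a closed walk through all the vertices.

\begin{cor}\label{free}
Fix $t\ge s\ge 3$, and let $G$ be a $K_{s,t}$-free $d$-regular bipartite graph on $n$ vertices. Then $p(G)=O(n/d^{s/(s-1)})$. If $G$ is connected, then it has a spanning tree with $O(n/d^{s/(s-1)})$ leaves and a tour of length $n+O(n/d^{s/(s-1)})$.
\end{cor}

For connected regular graphs in general, the optimal tour bound is $n+O(n/d)$; see~\cite{FRS14,CDGHMM}. The exponent in Corollary~\ref{free} cannot be improved. To see this, we put norm graphs into the construction that Yu~\cite{Y18} used for cubic graphs.

\begin{thm}\label{sharp}
Let $s\ge3$, $t>(s-1)!$ and $d\ge3$. There are infinitely many $2$-connected $K_{s,t}$-free $d$-regular bipartite graphs $G$ with $p(G)\ge |V(G)|/(2^{s+3}d^{s/(s-1)})$.
\end{thm}

\begin{proof}
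Let $q$ be the smallest power of $2$ with $q^{s-1}>d$, so that $q\le 2d^{1/(s-1)}$. Take two copies of $\mathbb F_{q^{s-1}}\times\mathbb F_q^*$, and join $(X,x)$ in the first copy to $(Y,y)$ in the second if the norm of $X+Y$ over $\mathbb F_q$ equals $xy$. This bipartite graph is $(q^{s-1}-1)$-regular. Alon, R\'onyai and Szab\'o~\cite{ARS99} proved that any $s$ vertices on one side have at most $(s-1)!$ common neighbors. Split the graph into perfect matchings, keep $d$ of them, and let $K$ be a component of their union. Then $K$ is $d$-regular, bipartite and $K_{s,t}$-free, and its order $k$ is at most $2q^s\le2^{s+1}d^{s/(s-1)}$. Fix an edge $xy$ of $K$. It lies in a $2$-factor, so $K-xy$ is connected.

Let $R$ be any connected $d$-regular bipartite graph, with $r$ vertices. Replace each edge $ab$ of $R$ by a new copy of $K-xy$ and the two edges $ax$ and $by$. The resulting graph $G$ is connected, $d$-regular and bipartite, hence $2$-connected. Each copy of $K-xy$ is joined to the rest of $G$ by two edges, and $V(R)$ is independent in $G$. Since $K_{s,t}$ is $3$-edge-connected, $G$ is $K_{s,t}$-free.

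Deleting the $r$ vertices of $R$ leaves $dr/2$ components, and it increases the number of paths in a cover by at most $r$. Hence $p(G)\ge dr/2-r$. As $|V(G)|=r+dkr/2$, we get $p(G)/|V(G)|\ge (d-2)/(dk+2)\ge 1/(4k)$.
\end{proof}

A spanning tree with $j$ leaves gives a cover with at most $j$ paths, and a tour of length $n+j$ gives one with at most $j+1$ paths. So all three bounds in Corollary~\ref{free} have the right order when $t>(s-1)!$.

Our results have three limitations. They do not settle Yu's question on the best constant for $2$-connected cubic graphs. The proof needs $G$ to be bipartite, although we expect Corollary~\ref{free} to hold for all regular graphs. Finally, for $C_4$-free graphs we obtain only $O(n/d^{3/2})$, while incidence graphs of projective planes suggest $O(n/d^2)$.

\medskip

From now on $G$ is a $d$-regular bipartite graph with parts $A$ and $B$, so $|A|=|B|=n/2$. We write $N(v)$ for the neighborhood of $v$ in $G$, and $e(X,Y)$ for the number of edges of $G$ between $X\subseteq B$ and $Y\subseteq A$. A path cover is identified with the spanning forest $F$ formed by its paths, and it is {\em optimal} if it has $p(G)$ paths. We write $d_F(v)$ for the degree of $v$ in $F$, and call the neighbors of $v$ in $F$ its {\em $F$-neighbors}. Every path has two {\em ends}; both lie at the same vertex if the path has only one vertex. Thus $2-d_F(v)$ ends lie at $v$.

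\section{Sketch of the proof of Theorem~\ref{main}}

An optimal cover has exactly $p(G)$ ends in $A$, and P\'osa rotations~\cite{P76} move these ends around in $A$. We pin the ends down one at a time, and keep track of the set $S$ of vertices that an unpinned end can still reach. Each pin removes some vertices from $S$, and $S$ is empty at the end. So it is enough to show that an average pin removes many vertices.

This framework is due to Christoph et al.~\cite{CDGHMM}, as are the two observations on which it rests. The first is that some vertex $u\in B$ has many neighbors in $S$, but has only one of its two neighbors along the cover in $S$. The second is that pinning an end next to such a vertex $u$ removes all of $N(u)$ from $S$. They conclude that each pin removes about $d/2$ vertices.

To do better, we would like to pin an end next to $\sqrt d$ such vertices $u$ at once. Their neighborhoods then either contain a copy of $K_{s,t}$ or have a large union. We call this a big step. A big step need not be available, and in that case we take a small step, which may remove only about $d/4$ vertices.

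The new point is that small steps can be made to prepare big ones. We choose a small step so that the vertices it removes were adjacent, along the cover, to $\Omega(d)$ vertices of $B$ that still had many neighbors in $S$. These become vertices of the useful kind, so the step creates $\Omega(d^2)$ edges between useful vertices and $S$. As long as no big step is available, a vertex of $S$ meets fewer than $\sqrt d$ of these edges. This leaves room for only $O(n/d^{3/2})$ small steps, apart from those that are quickly followed by a large loss from $S$ or that reveal a copy of $K_{s,t}$.

We set up the pinning in Section~\ref{optimal}, construct the small steps in Section~\ref{structure}, and count the steps in Section~\ref{counting}.

\section{Pinned path covers and their basic properties}\label{optimal}

The material in this section is essentially contained in~\cite{CDGHMM}. We give the short proofs in the form that we need.

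An optimal cover $F$ has $n-p(G)$ edges, and each edge has exactly one vertex in $A$. So the number of ends in $A$ is
$$\sum_{v\in A}(2-d_F(v))=n-|E(F)|=p(G).$$

\begin{definition}
A {\em pinned cover} is a pair $(F,\pi)$, where $F$ is an optimal cover and $\pi:A\to\{0,1,2\}$ satisfies $\pi(v)\le 2-d_F(v)$ for all $v\in A$. We say that $v\in A$ has $\pi(v)$ {\em pinned ends} and $2-d_F(v)-\pi(v)$ {\em free ends}.
\end{definition}

Suppose that $v$ has a free end, that $uv\in E(G)-E(F)$ and $uw\in E(F)$, and that $F'=F+uv-uw$ is again a path cover. Then $(F',\pi)$ is a pinned cover, in which one free end has moved from $v$ to $w$. We call this operation a {\em rotation}.

Let $\C(F,\pi)$ be the set of covers that can be reached from $F$ by sequences of rotations, including $F$ itself. All of them have the same number $\ell$ of free ends. A vertex of $A$ is {\em live} if it has a free end in some member of $\C(F,\pi)$, and $S$ denotes the set of live vertices. For $u\in B$, let
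$$c(u)=|N(u)\cap S|,\qquad f(u)=\text{the number of live $F$-neighbors of $u$}.$$
A rotation replaces an edge $uw$ by an edge $uv$, where both $v$ and $w$ are live. Hence $f(u)$ is the same for all members of $\C(F,\pi)$.

\begin{lem}\label{basic}
Let $u\in B$.
\begin{enumerate}[(1)]
\item If $c(u)\ge1$, then $f(u)\ge1$.
\item If $f(u)=1$, then no member of $\C(F,\pi)$ has two free ends in $N(u)$, whether at the same vertex or at different vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F'\in\C(F,\pi)$ have a free end at $v\in N(u)$, and let $P$ be the path of $F'$ that contains $v$.

Suppose that $u$ is not on $P$. Then $d_{F'}(u)=2$, as otherwise $F'+uv$ would be a cover with fewer paths. For each $F'$-neighbor $w$ of $u$, the graph $F'+uv-uw$ is a path cover. So both of these neighbors are live, and $f(u)=2$.

Suppose that $u$ is on $P$, and let $w$ be the vertex that follows $u$ on the subpath from $u$ to $v$. Either $w=v$, or $F'+uv-uw$ is a path cover. In both cases $w$ is live. This proves (1).

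Now let $f(u)=1$, and suppose that $F'$ has two free ends in $N(u)$. By the first case, both are ends of the path that contains $u$. They lie in $A$, so they are on opposite sides of $u$. By the second case both $F'$-neighbors of $u$ are live, a contradiction.
\end{proof}

To {\em pin an end at} a live vertex $v$, we choose $F'\in\C(F,\pi)$ with a free end at $v$, and obtain $\pi'$ from $\pi$ by adding $1$ to $\pi(v)$. Let $S'$, $c'$ and $f'$ be defined for the pinned cover $(F',\pi')$, which has $\ell-1$ free ends.

\begin{lem}\label{pin}
After an end is pinned at $v$, the following hold.
\begin{enumerate}[(1)]
\item $S'\subseteq S$, and $c'(u)\le c(u)$ and $f'(u)\le f(u)$ for all $u\in B$.
\item If $u\in N(v)$ and $f(u)=1$, then $N(u)\cap S'=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
An end that is free for $\pi'$ is free for $\pi$. So $\C(F',\pi')\subseteq\C(F,\pi)$ and $S'\subseteq S$. Computing both $f$ and $f'$ in $F'$ gives the rest of (1).

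For (2), suppose that a member of $\C(F',\pi')$ has an end in $N(u)$ that is free for $\pi'$. This end and the newly pinned end at $v$ are two ends in $N(u)$ that are free for $\pi$. This contradicts Lemma~\ref{basic}(2).
\end{proof}

\section{Properties of heavy, light, and full vertices}\label{structure}

In this section we fix a pinned cover $(F,\pi)$ with $\ell\ge1$ free ends, and we assume that $d\ge10^4$.

\begin{definition}
A vertex $u\in B$ is
\begin{itemize}
\item {\em heavy} if $f(u)=1$ and $c(u)\ge d/4$;
\item {\em full} if $f(u)=2$ and $c(u)\ge d/4$;
\item {\em light} if $f(u)\ge1$ and $c(u)<d/4$;
\item {\em active} if $f(u)=1$ and $c(u)\ge d/8$.
\end{itemize}
A live vertex is {\em good} if it has a full $F$-neighbor, and {\em bad} otherwise.
\end{definition}

Every $u$ with $f(u)\ge1$ is heavy, full or light, and every heavy vertex is active. Being good depends on $F$ itself and not just on $\C(F,\pi)$. The next lemma says that bad vertices are not much more numerous than heavy ones.

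\begin{lem}\label{few-bad}
Let $h$ be the number of heavy vertices. Then $h\ge1$, and there are at most $5h$ bad vertices.
\end{lem}

\begin{proof}
Since $G$ is $d$-regular, $\sum_{u\in B}c(u)=d|S|$. All $\ell$ free ends of $F$ lie in $S$, so $\sum_{u\in B}f(u)=\sum_{v\in S}d_F(v)\le 2|S|-\ell$. Therefore
$$\sum_{u\in B}\left(\frac{c(u)}{d}-\frac{f(u)}2\right)\ge\frac\ell2 .$$
The term of a heavy vertex is at most $1/2$, that of a full vertex is at most $0$, and that of a light vertex is at most $-1/4$. If $f(u)=0$, then the term is $0$ by Lemma~\ref{basic}(1). So if there are $g$ light vertices, then
\begin{equation}\label{balance}
g+2\ell\le 2h.
\end{equation}
In particular $h\ge1$.

Let $v$ be bad. Since $v$ is live, $\pi(v)\le1$. So if $v$ is isolated in $F$, then it has a free end, and there are at most $\ell$ such vertices. Otherwise $v$ has an $F$-neighbor, which must be heavy or light. A heavy vertex has one live $F$-neighbor, and a light vertex has at most two. By \eqref{balance}, the number of bad vertices is at most $\ell+h+2g\le5h$.
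\end{proof}

We can now construct the small steps.

\begin{lem}\label{small}
Suppose that every live vertex has fewer than $\sqrt d$ active neighbors. Then we can pin an end so that at least $d/16$ vertices $u$ that were full satisfy $f'(u)\le1$ afterwards.
\end{lem}

\begin{proof}
By Lemma~\ref{few-bad}, there are at most $5h\sqrt d$ edges between heavy vertices and bad vertices. So some heavy vertex $u_0$ has at most $5\sqrt d\le d/20$ bad neighbors. Let $Y=N(u_0)\cap S$. Then $Y$ contains at least $d/4-d/20=d/5$ good vertices.

Rotations can turn good vertices into bad ones, so we stop as soon as a free end enters $Y$. Take a shortest sequence of rotations from $F$ to a cover $F'$ that has a free end at some $v\in Y$. The sequence may be empty. The only vertices of $A$ whose edges are changed by a rotation are the vertex that the free end leaves and the vertex at which it arrives. No cover before $F'$ has a free end in $Y$. Hence every vertex of $Y-\{v\}$ has the same neighbors in $F'$ as in $F$.

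It follows that at least $d/5-1\ge d/8$ vertices of $Y$ have a full $F'$-neighbor. A full vertex has only two $F'$-neighbors, so at least $d/16$ full vertices have an $F'$-neighbor in $Y$.

Pin an end at $v$, using the cover $F'$. Since $v\in N(u_0)$ and $f(u_0)=1$, Lemma~\ref{pin}(2) gives $Y\cap S'=\emptyset$. So each of those full vertices has an $F'$-neighbor outside $S'$, and thus satisfies $f'(u)\le1$.
\end{proof}

\section{Counting the steps}\label{counting}

Let
$$L=\min\left\{\frac{d^{3/2}}{32s},\ \frac{d^{s/(s-1)}}{1024\,t^{1/(s-1)}}\right\}.$$
We call a pair $(X,Z)$ with $X\subseteq B$ and $Z\subseteq A$ {\em dense} if $|X|\ge\sqrt d$ and $e(X,Z)\ge d|X|/16$. The following is the double counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}.

\begin{lem}\label{kst}
If $(X,Z)$ is dense, then $|Z|\ge L$ or $G[X\cup Z]$ contains $K_{s,t}$.
\end{lem}

\begin{proof}
Let $a=e(X,Z)/|Z|$, so that $a\ge d|X|/(16|Z|)$. If $a<2s$, then $|Z|>d|X|/(32s)\ge L$.

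Suppose that $a\ge2s$ and that $G[X\cup Z]$ has no $K_{s,t}$. Any $s$ vertices of $X$ have fewer than $t$ common neighbors in $Z$. By convexity,
$$|Z|\,\frac{(a/2)^s}{s!}\le |Z|\binom as\le\sum_{v\in Z}\binom{|N(v)\cap X|}{s}\le t\binom{|X|}s\le\frac{t|X|^s}{s!}.$$
Substituting the lower bound for $a$ gives $|Z|^{s-1}\ge(d/32)^s/t$. Since $s/(s-1)\le2$, this implies $|Z|\ge L$.
\end{proof}

\begin{cor}\label{pairs}
A family of dense pairs $(X_i,Z_i)$, in which the sets $X_i$ are pairwise disjoint and the sets $Z_i$ are pairwise disjoint, has at most $\tau+n/(2L)$ members.
\end{cor}

\begin{proof}
At most $\tau$ of the pairs contain a copy of $K_{s,t}$, and at most $|A|/L$ of them have $|Z_i|\ge L$.
\end{proof}

Assume now that $d\ge10^4$, and put $p=p(G)$. Start from any optimal cover with no pinned ends, and pin its $p$ ends in $A$ one at a time. Write $S_i$, $c_i$ and $f_i$ for $S$, $c$ and $f$ just before step $i$, and let $S_{p+1}=\emptyset$ be the live set after the last step. By Lemma~\ref{pin}(1), $S_i$, $c_i(u)$ and $f_i(u)$ do not increase with $i$.

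\begin{quote}
{\bf Rule for step $i$:} If some live vertex has at least $\sqrt d$ active neighbors, pin an end at such a vertex, and call the step {\em big}. Otherwise pin an end as in Lemma~\ref{small}, and call the step {\em small}.
\end{quote}

\begin{lem}\label{big-count}
There are at most $\tau+n/(2L)$ big steps.
\end{lem}

\begin{proof}
For a big step $i$, let $X_i$ be the set of active neighbors of the chosen vertex, and let $Z_i=S_i-S_{i+1}$. Each $u\in X_i$ has $c_i(u)\ge d/8$, and $c_{i+1}(u)=0$ by Lemma~\ref{pin}(2). So $u$ has at least $d/8$ neighbors in $Z_i$, and it is never active again. Thus the pairs $(X_i,Z_i)$ satisfy the hypothesis of Corollary~\ref{pairs}.
\end{proof}

\begin{lem}\label{small-count}
There are at most $\tau+n/(2L)+128n/d^{3/2}$ small steps.
\end{lem}

\begin{proof}
Let $i_1<\dots<i_q$ be the small steps, and let $i_{q+1}=p+1$. For $1\le k\le q$, put $W_k=S_{i_k}-S_{i_{k+1}}$. The sets $W_k$ are pairwise disjoint, and $S_{i_k}=W_k\cup\dots\cup W_q$.

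Let $R_k$ be the set of vertices that are full just before step $i_k$ and have $f\le1$ just after it. Then $|R_k|\ge d/16\ge\sqrt d$ by Lemma~\ref{small}. Since $f$ never increases, the sets $R_k$ are pairwise disjoint. By Corollary~\ref{pairs}, the pair $(R_k,W_k)$ is dense for at most $\tau+n/(2L)$ indices $k$. We call the other indices {\em sparse}; they satisfy $e(R_k,W_k)<d|R_k|/16$. It remains to show that there are at most $128n/d^{3/2}$ sparse indices.

Call an edge $uv$ {\em marked} if $u\in R_k$ and $v\in W_j$ for some $j>k$, and $c_{i_j}(u)\ge d/8$. We count the marked edges in two ways.

Let $uv$ be marked, with $k$ and $j$ as above. Just before step $i_j$ we have $f(u)\le1$, because $j>k$. We also have $c(u)\ge d/8$, so $f(u)=1$ by Lemma~\ref{basic}(1), and $u$ is active. At that moment $v$ is live. Step $i_j$ is small, so $v$ has fewer than $\sqrt d$ active neighbors then. As $j$ is determined by $v$, each $v\in A$ is on fewer than $\sqrt d$ marked edges. Hence there are at most $n\sqrt d/2$ marked edges.

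Next let $u\in R_k$, and let $j_0$ be the least index with $j_0>k$ and $c_{i_{j_0}}(u)<d/8$. It exists because $S_{i_{q+1}}=\emptyset$. The vertex $u$ has at least $d/4$ neighbors in $S_{i_k}$, and fewer than $d/8$ of them are in $S_{i_{j_0}}$. So at least $d/8$ of its neighbors are in $W_k\cup\dots\cup W_{j_0-1}$. Its edges to those outside $W_k$ are marked. If $k$ is sparse, then the number of marked edges at $R_k$ is therefore at least
$$\frac{d|R_k|}8-e(R_k,W_k)\ge\frac{d|R_k|}{16}\ge\frac{d^2}{256}.$$

The sets $R_k$ are disjoint, so the number of sparse indices is at most $(n\sqrt d/2)/(d^2/256)=128n/d^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $d<10^4$, then the claimed bound exceeds $n$. Otherwise the process above has exactly $p(G)$ steps. By Lemmas~\ref{big-count} and~\ref{small-count},
$$p(G)\le2\tau+\frac nL+\frac{128n}{d^{3/2}}\le 2\tau+n\left(\frac{32s+128}{d^{3/2}}+\frac{1024\,t^{1/(s-1)}}{d^{s/(s-1)}}\right),$$
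which is at most the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
Here $\tau=0$ and $s/(s-1)\le3/2$. So Theorem~\ref{main} gives an optimal cover $F$ with $p=O(n/d^{s/(s-1)})$ paths, and also $n/L=O(n/d^{s/(s-1)})$.

Let $G$ be connected. Any spanning tree that contains $F$ has at most $2p$ leaves. It remains to find the tour.

For $v\in A$, apply Lemma~\ref{kst} to $X=N(v)$ and the set $Z$ of all neighbors of vertices in $X$. It shows that at least $L$ vertices are within distance $2$ of $v$. The same holds for $v\in B$ by symmetry. Let $M$ be a maximal set of vertices whose pairwise distances are at least $5$. The balls of radius $2$ around them are disjoint, so $|M|\le n/L$, and every vertex is within distance $4$ of $M$.

Since $G$ is connected, joining the vertices of $M$ that are at distance at most $9$ gives a connected graph on $M$. Hence $G$ has a tree $T$ with at most $9|M|+8p$ edges that contains $M$ and all the ends of $F$. Choose $J\subseteq E(T)$ whose vertices of odd degree are exactly those of $F$. The multigraph formed by $F$, $J$ and two copies of $T$ is spanning and connected, and all its degrees are even. An Euler tour of it has length at most $n+3|E(T)|=n+O(n/d^{s/(s-1)})$.
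\end{proof}

\end{document}
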